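\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CS}{\mathcal S}
\newcommand{\CG}{\mathcal G}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\s}{\operatorname{c}}
\newcommand{\hc}{\hat{\operatorname{c}}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\nat}{\natural}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
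\newcommand{\bz}{\bar{z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Conley Conjecture Without Degenerate Maxima]{Conley Conjecture
  Without Symplectically Degenerate Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of a theorem of Ginzburg and G\"urel: if a
  Hamiltonian diffeomorphism of a closed symplectic manifold has
  finitely many periodic orbits, then the symplectic form and the
  first Chern class are both positive on some sphere. No case of the
  Conley conjecture is assumed, and neither symplectically degenerate
  maxima nor local Floer homology are used.

  The main step is to show that the spectral invariant of any
  Hamiltonian with finitely many one-periodic orbits is strictly
  greater than its homogenization. We derive this from the formal
  properties of spectral invariants alone.
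\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro+results}

\subsection{Introduction}
\label{sec:intro}

We give a short proof of the Conley conjecture in the generality
reached by Ginzburg and G\"urel in \cite{GG:rev}. Its main feature is
that degenerate periodic orbits need no separate treatment. Outside the
Calabi--Yau (CY) case, Floer theory enters only through five standard
properties of the spectral invariant of the fundamental class. In the
CY case we also compute one coefficient of a pair-of-pants product.

We first recall how the result has been proved so far.

According to the conjecture, on a suitable closed symplectic manifold
$(M,\omega)$ no Hamiltonian diffeomorphism has only finitely many
periodic orbits. Salamon and Zehnder proved this for weakly
non-degenerate maps of symplectically aspherical manifolds,
\cite{SZ}. The non-degeneracy assumption was removed for surfaces of
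positive genus by Franks and Handel, \cite{FH}, for tori by Hingston,
\cite{Hi}, and for all aspherical manifolds by Ginzburg,
\cite{Gi}. The CY case was settled in \cite{GG:gaps,He} and the
negative monotone case in \cite{CGG,GG:nm}. Finally, \cite{GG:rev}
treats the manifolds with $\omega|_{\pi_2(M)}=0$ and combines this with
the earlier cases to obtain Theorem \ref{thm:main0} below. \c{C}ineli,
\cite{Ci}, shortened the proof of this last case by using the
nilpotency of the product in local Floer homology.

In each of these Floer-theoretic proofs, one kind of totally degenerate
orbit, the symplectically degenerate maximum (SDM), escapes the main
argument. It is dealt with by a separate and difficult theorem, going
back to \cite{Hi}, by which an SDM forces infinitely many periodic
orbits. The proofs of that theorem in \cite{Gi,GG:gaps,He} use local
Floer homology, generating functions and a calculation of filtered
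Floer homology for auxiliary Hamiltonians. A recent proof by Bai,
Shelukhin, Wilkins and Xu, valid for all closed manifolds, uses the
equivariant pants product, \cite{BSWX}. Both \cite{GG:rev} and
\cite{Ci} take the SDM theorem as an input, and rely on the CY and
negative monotone cases to reach the full statement.

The proof given here uses none of these results. From \cite{GG:rev} we
keep the plan, which is to show that the mean spectral invariants of
the iterates never attain their limit. Our argument for this is
different. Let $G$ be a function equal to one near the fixed points of
$\varphi_H$ and supported in a displaceable set. For a small
$\delta>0$, composing $\varphi_H$ with $\varphi_G^{-\delta}$ creates no
fixed points, and so lowers the spectral invariant by exactly
$\delta$. For the $k$th iterate, these gains add up to $k\delta$. The
price is the spectral invariant of $\varphi_G^{k\delta}$, and this is
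bounded in $k$ by displaceability. The linearized flow at the fixed
points plays no role, which is why SDMs never appear.

The individual tools are known. Following a spectral invariant along a
deformation that preserves the periodic orbits is a standard device in
energy--capacity inequalities, \cite{Os,Sc,Us:sharp}, and perturbations
of the same form as ours are used for closing lemmas in
\cite{CST}. Entov and Polterovich expand a power of a product into
conjugates in their construction of partial quasi-morphisms,
\cite{EP}; they conjugate the factor with small support, while we
conjugate the other one. Our treatment of the negative monotone case
uses the augmented action of \cite{GG:gaps}, in the spirit of
\cite{CGG,GG:nm}. In the CY case we use the index gap of \cite{SZ} and
the regularity of zero-energy pair-of-pants curves, which is due to
Seidel, \cite{Se}, and \c{C}ineli, Ginzburg and G\"urel, \cite{CiGG},
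and which we reprove. The non-vanishing of the resulting coefficient is
a non-degenerate counterpart of the fact that the top local class of an
SDM is not nilpotent, \cite[Sect.\ 5.2]{GG:gap}. What we believe to be
new is the proof of Theorem \ref{thm:strict0}, the generality in which
it holds, and the resulting route to Theorem \ref{thm:main0}.

\subsection{Main results}
\label{sec:results}

As in \cite{GG:rev}, only contractible orbits are counted. Thus
$\varphi_H$ has \emph{finitely many periodic orbits} when only finitely
many points of $M$ are initial conditions of contractible periodic
orbits of integer period. Our conventions and all the facts that we
quote are collected in Section \ref{sec:prelim}.

\begin{Theorem}[{\cite[Thm.\ 1.1]{GG:rev}}]
\label{thm:main0}
Let $(M,\omega)$ be a closed symplectic manifold. If some Hamiltonian
diffeomorphism $\varphi_H$ of $M$ has finitely many periodic orbits,
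then $\omega(A)>0$ and $\left<c_1(TM),A\right>>0$ for some
$A\in\pi_2(M)$.
\end{Theorem}

Write $\s$ for the spectral invariant of the fundamental class and
$H^{\nat k}$ for the $k$th iterate of $H$. Set
$\hc_k=\s\big(H^{\nat k}\big)/k$ and $\hc_\infty=\lim\hc_k$. The
following result is proved in Section \ref{sec:mean}.

\begin{Theorem}[Strict inequality for mean spectral invariants]
\label{thm:strict0}
Let $H$ be a one-periodic Hamiltonian on a closed symplectic manifold
and let $k\in\N$. If $H$ has finitely many $k$-periodic orbits, then
$$
\hc_k>\hc_\infty.
$$
\end{Theorem}

This inequality is obtained in \cite[Thm.\ 1.2]{GG:rev} when $M$ is
rational, the orbits of all periods are isolated, and none of them is
an SDM. In particular, the last condition, which was suspected there to
be essential, can be dropped.

In Section \ref{sec:pf} we show that a counterexample to Theorem
\ref{thm:main0} would satisfy $\hc_k\leq\hc_\infty$ for some $k$. This
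completes the proof.

\section{Preliminaries}
\label{sec:prelim}

This section lists the standard material on which the proofs depend.

\subsection{Conventions and notation}
\label{sec:conv}

Our sign conventions are those of \cite{GG:rev}. The manifold
$(M^{2n},\omega)$ is closed and connected, and $n\geq 1$. We abbreviate
$\left<c_1(TM),A\right>$ to $c_1(A)$ and call $M$ \emph{CY} if $c_1$
vanishes on $\pi_2(M)$.

A Hamiltonian is a smooth function $H\colon[0,1]\times M\to\R$. Its
vector field is given by $i_{X_H}\omega=-dH$, its flow is
$\varphi_H^t$, and $\varphi_H=\varphi_H^1$. The Hamiltonian
$$
(H\# K)_t=H_t+K_t\circ(\varphi_H^t)^{-1}
$$
generates $\varphi_H^t\varphi_K^t$. A Hamiltonian that we iterate is
assumed to be one-periodic in time, and then $H^{\nat k}_t=kH_{kt}$. Up
to rescaling time, this is $H$ regarded as a function on
$\R/k\Z\times M$.

A \emph{one-periodic orbit} of $H$ is a contractible loop of the form
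$x(t)=\varphi_H^t(p)$, $t\in[0,1]$, and $F(H)\subset M$ is the set of
initial points $p$ of these orbits. The $k$-periodic orbits of $H$ are
the one-periodic orbits of $H^{\nat k}$. We call $H$
\emph{non-degenerate} if $1$ is not an eigenvalue of $d\varphi_H$ at
any point of $F(H)$. Non-degenerate Hamiltonians are
$C^\infty$-dense. Among one-periodic Hamiltonians, so are those $K$ for
which $K$ and $K^{\nat 2}$ are both non-degenerate.

A \emph{capped orbit} $\bx$ is an orbit $x$ together with a disk $D$
bounding it. Two disks are identified if $\omega$ and $c_1$ vanish on
the sphere they form. The action is
$$
\CA_H(\bx)=-\int_D\omega+\int_0^1H_t(x(t))\,dt,
$$
and $\CS(H)$ is the set of actions of capped one-periodic orbits. If
$H$ is non-degenerate, then $F(H)$ is finite and hence $\CS(H)$ is
countable.

Every capped orbit has a mean index $\hmu(\bx)\in\R$, and a
non-degenerate one has a Conley--Zehnder index $\mu(\bx)\in\Z$; see
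\cite{SZ}. A maximum of a $C^2$-small Morse function, trivially capped,
has $\mu=n$. We have
\begin{equation}
\label{eq:index}
|\mu(\bx)-\hmu(\bx)|\leq n.
\end{equation}
Attaching $A\in\pi_2(M)$ to the capping lowers the action by
$\omega(A)$ and both indices by $2c_1(A)$. The $k$th iterate $\bx^k$
satisfies
\begin{equation}
\label{eq:hom}
\CA_{H^{\nat k}}\big(\bx^k\big)=k\CA_H(\bx)
\quad\textrm{and}\quad
\hmu\big(\bx^k\big)=k\hmu(\bx).
\end{equation}

We will often use the following consequence of the compactness of $M$
and the continuity of the mean index.
\begin{itemize}
\item[(C)] Let $H_i\to H$ in $C^\infty$ and let $x_i$ be a one-periodic
  orbit of $H_i$. Then, along a subsequence, $x_i$ converges to a
  one-periodic orbit $x$ of $H$. A capping of $x$ induces cappings of
  $x_i$ for which the actions and the mean indices converge to those of
  $\bx$.
\end{itemize}
In particular, $F(H)$ is compact.

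\subsection{Floer homology}
\label{sec:floer}

We work over $\Q$. For a non-degenerate $H$, an element of $\CF_m(H)$
is a formal sum $\sigma=\sum\alpha_{\bx}\bx$ of capped one-periodic
orbits of index $m$, with only finitely many non-zero terms above any
action level. We write $\CA_H(\sigma)$ for the largest action of a
non-zero term. The Floer differential has degree $-1$, and the homology
$\HF_*(H)$ is canonically isomorphic to the quantum homology of $M$
with degrees lowered by $n$. The fundamental class thus gives a
non-zero element $[M]\in\HF_n(H)$. See \cite{HS,MS,PSS}.

\begin{Remark}
  The classical construction suffices when $M$ is CY or
  $\omega|_{\pi_2(M)}=0$. In general one needs virtual cycles; see
  \cite{FOOO}. For Theorem \ref{thm:main0} this matters only on negative
  monotone manifolds, as in the earlier proofs, and only through
  properties (S1)--(S5) below.
\end{Remark}

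\subsection{The pair-of-pants product}
\label{sec:product}

The chain-level description of the product is needed only when $M$ is
CY, which we assume in this subsection. References are
\cite{AS,MS,PSS}.

Let $K$ be one-periodic, with $K$ and $K^{\nat 2}$ non-degenerate. Let
$\Sigma$ be the double cover of the cylinder $\R\times\R/\Z$, branched
at one point, with two ends over $s=-\infty$ and one end over
$s=+\infty$. The coordinates $(s,t)$ are pulled back to $\Sigma$. Fix a
family $J$ of compatible almost complex structures, parametrized by
$\Sigma$, which agrees on the ends with the structures defining
$\CF_*(K)$ and $\CF_*\big(K^{\nat 2}\big)$. Consider the equation
\begin{equation}
\label{eq:pants}
\big(du-X_K(u)\otimes dt\big)^{0,1}=0,\qquad u\colon\Sigma\to M.
\end{equation}
Away from the branch point it reads $\p_su+J(\p_tu-X_K)=0$. Suppose
that $u$ is asymptotic to $\by$ and $\by'$ at the negative ends and to
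$\bz$ at the positive end, where $\bz$ is capped by $u$ and the other
two cappings. Then the linearization of \eqref{eq:pants} at $u$ is a
Fredholm operator of index
\begin{equation}
\label{eq:fredholm}
\mu(\by)+\mu(\by')-\mu(\bz)-n,
\end{equation}
and Stokes' theorem gives
\begin{equation}
\label{eq:energy}
E(u):=\int_\Sigma\|\p_su\|^2\,ds\,dt
=\CA_K(\by)+\CA_K(\by')-\CA_{K^{\nat 2}}(\bz).
\end{equation}

To achieve transversality, one perturbs $J$ and the Hamiltonian term in
\eqref{eq:pants} generically over a compact part of $\Sigma$. The
perturbation can be arbitrarily $C^\infty$-small. The signed count of
index-zero solutions of the perturbed equation is a chain map
$$
*\colon\CF_l(K)\otimes\CF_m(K)\to\CF_{l+m-n}\big(K^{\nat 2}\big),
$$
which induces the quantum product. In particular, if $\sigma$
represents $[M]$, then so does $\sigma*\sigma$. The energy of a
solution of the perturbed equation satisfies
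\begin{equation}
\label{eq:energy2}
0\leq E(u)\leq\CA_K(\by)+\CA_K(\by')-\CA_{K^{\nat 2}}(\bz)+\eps,
\end{equation}
where $\eps$ does not depend on $u$ and tends to zero with the
perturbation.

\subsection{Spectral invariants}
\label{sec:spec}

Now let $M$ be arbitrary. For a non-degenerate $H$, set
$$
\s(H)=\inf\big\{\CA_H(\sigma)\ \big|\ \sigma\in\CF_n(H)
\textrm{ is a cycle representing }[M]\big\}.
$$
This function extends by continuity to all Hamiltonians. (If $H$ is not
periodic in time, one first reparametrizes time, which affects neither
the orbits nor their actions and indices.)

Let $\CG=\widetilde{\Ham}(M,\omega)\times\R$. Denote by $[H]\in\CG$ the
pair formed by the class of the path $\varphi_H^t$ and the mean value
of $H$ on $[0,1]\times M$. Every element of $\CG$ has this form, and
$$
[H\# K]=[H][K],\qquad \big[H^{\nat k}\big]=[H]^k.
$$
The following properties hold on every closed symplectic manifold; see
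\cite{FOOO,Oh,Sc} and, for the last one, \cite{Us:spec}.
\begin{itemize}
\item[(S1)] Continuity: $|\s(H)-\s(K)|\leq\max|H-K|$.
\item[(S2)] Homotopy invariance: $\s(H)$ depends only on $[H]$, so that
  $\s$ is a function on $\CG$.
\item[(S3)] Triangle inequality: $\s(fg)\leq\s(f)+\s(g)$ for
  $f,g\in\CG$.
\item[(S4)] Conjugation invariance: $\s(gfg^{-1})=\s(f)$ for
  $f,g\in\CG$.
\item[(S5)] Non-degenerate spectrality: if $H$ is non-degenerate, then
  $\s(H)=\CA_H(\bx)$ for a capped one-periodic orbit $\bx$ with
  $\mu(\bx)=n$.
\end{itemize}

\section{Mean action}
\label{sec:mean}

\subsection{The strict inequality}

By (S3), the sequence $\s\big(H^{\nat k}\big)$ is sub-additive, and by
(S1) the numbers $\hc_k(H)=\s\big(H^{\nat k}\big)/k$ are bounded. Hence
they converge to a finite limit $\hc_\infty(H)$, and
$\hc_\infty\big(H^{\nat k}\big)=k\hc_\infty(H)$. Theorem
\ref{thm:strict0} therefore follows by applying the next result to
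$H^{\nat k}$.

\begin{Theorem}
\label{thm:strict}
Assume that $F(H)$ is finite or, more generally, that it is displaced
from itself by a Hamiltonian diffeomorphism. Then there are constants
$\delta>0$ and $C$ such that
\begin{equation}
\label{eq:strict}
\s\big(H^{\nat k}\big)\leq k\big(\s(H)-\delta\big)+C
\quad\textrm{for all } k\in\N.
\end{equation}
In particular, $\hc_\infty(H)<\s(H)$.
\end{Theorem}

A finite set is indeed displaceable: use the short-time flow of a
function that has no critical points in this set.

\subsection{Proof of Theorem \ref{thm:strict}}

The following standard deformation lemma will be applied twice.

\begin{Lemma}
\label{lemma:deform}
Let $K$ be a Hamiltonian, and let $G$ be an autonomous Hamiltonian
equal to a constant $b$ on an open set $W$. If $F(K\# rG)\subset W$ for
all $r\in[0,1]$, then
$$
\s(K\# G)=\s(K)+b.
$$
\end{Lemma}

\begin{proof}
  By (C) and the compactness of $[0,1]$, the hypothesis persists under
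  $C^\infty$-small perturbations of $K$. By (S1), we may therefore
  assume that $K$ is non-degenerate.

  The flow of $G$ fixes $W$ pointwise. Hence the flows of $K\# rG$ and
  $K$ agree on $W$, and $K\# rG=K+rb$ along the trajectories starting
  in $W$. All one-periodic orbits of both Hamiltonians start in $W$, so
  they have the same orbits and the same linearized flows along
  them. Thus $K\# rG$ is non-degenerate and
  $\CS(K\# rG)=\CS(K)+rb$. By (S1) and (S5), the function
  $r\mapsto\s(K\# rG)-rb$ is continuous and takes values in the
  countable set $\CS(K)$. It is therefore constant.
\end{proof}

Choose a Hamiltonian $L$ such that $\varphi_L$ displaces $F(H)$. Since
$F(H)$ is compact, $\varphi_L$ also displaces an open set
$U\supset F(H)$. Fix an autonomous Hamiltonian $G$ that is supported in
$U$ and equal to $1$ on an open set $V\supset F(H)$. The elements
$g_r=[rG]$, $r\in\R$, form a one-parameter subgroup of $\CG$.

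\smallskip
\emph{Step 1: The invariants $\s(g_r)$ are bounded from above.}  The
flow of $G$ preserves $\supp G$, and $\varphi_L$ displaces this set.
So none of the maps $\varphi_L\varphi_G^r$ has a fixed point in
$\supp G$. Lemma \ref{lemma:deform}, applied to $L$ and $rG$ with
$W=M\setminus\supp G$ and $b=0$, gives $\s([L]g_r)=\s(L)$. By (S3),
\begin{equation}
\label{eq:step1}
\s(g_r)\leq\s\big([L]^{-1}\big)+\s(L)=:C\quad\textrm{for all } r\in\R.
\end{equation}

\smallskip
\emph{Step 2: Lowering $\s(H)$.}  By (C), there is $\delta>0$ such that
$F\big(H\#(-rG)\big)\subset V$ for all $r\in[0,\delta]$. Apply Lemma
\ref{lemma:deform} to $H$ and $-\delta G$, with $W=V$ and
$b=-\delta$. For $f=[H]g_{-\delta}$ we obtain
\begin{equation}
\label{eq:step2}
\s(f)=\s(H)-\delta.
\end{equation}

\smallskip
\emph{Step 3: Iteration.}  Put $g=g_\delta$, so that $[H]=fg$. Then
$$
[H]^k=f\cdot\big(gfg^{-1}\big)\cdot\big(g^2fg^{-2}\big)\cdots
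\big(g^{k-1}fg^{-(k-1)}\big)\cdot g^k.
$$
By (S3) and (S4),
$$
\s\big(H^{\nat k}\big)\leq k\s(f)+\s(g_{k\delta}).
$$
Together with \eqref{eq:step1} and \eqref{eq:step2}, this is
\eqref{eq:strict}. \hfill$\square$

\section{Proof of the main theorem}
\label{sec:pf}

We prove Theorem \ref{thm:main0} in its contrapositive form.

\begin{Theorem}
\label{thm:main}
Assume that no $A\in\pi_2(M)$ satisfies both $\omega(A)>0$ and
$c_1(A)>0$. Then every Hamiltonian diffeomorphism $\varphi_H$ of $M$
has infinitely many periodic orbits.
\end{Theorem}

Call a one-periodic Hamiltonian $H$ \emph{perfect} if $F(H)$ is finite
and $F\big(H^{\nat k}\big)=F(H)$ for all $k$. In this case, every
$k$-periodic orbit is the $k$th iterate of a one-periodic orbit. The
theorem follows from Theorem \ref{thm:strict0} and the next two
propositions.

\begin{Proposition}
\label{prop:neg}
Assume that $\omega=\lambda c_1$ on $\pi_2(M)$ with $\lambda\leq 0$,
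and that $H$ is perfect. Then $\hc_k\leq\hc_\infty$ for some $k$.
\end{Proposition}

\begin{Proposition}
\label{prop:CY}
Assume that $M$ is CY and that $H$ is perfect. Then
$\hc_k\leq\hc_\infty$ for some $k$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  First we check that one of the two propositions applies to $M$. If
  $M$ is not CY, pick $B\in\pi_2(M)$ with $c_1(B)>0$ and set
  $\lambda=\omega(B)/c_1(B)$. By assumption, $\lambda\leq 0$. Given
  $A\in\pi_2(M)$, let $A'=c_1(B)A-c_1(A)B$. Then $c_1(B+jA')=c_1(B)>0$,
  and hence $\omega(B)+j\omega(A')\leq 0$, for all $j\in\Z$. This
  forces $\omega(A')=0$, that is, $\omega(A)=\lambda c_1(A)$.

  Now suppose that $\varphi_H$ has finitely many periodic orbits, so
  that $P=\bigcup_k F\big(H^{\nat k}\big)$ is finite. Since
  $F\big(H^{\nat k}\big)\subset F\big(H^{\nat kl}\big)$, we have
  $P=F\big(H^{\nat m}\big)$ for some $m$, and then $H^{\nat m}$ is
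  perfect. For this Hamiltonian, Proposition \ref{prop:neg} or
  Proposition \ref{prop:CY} contradicts Theorem \ref{thm:strict0}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
  Since $\omega=\lambda c_1$ on $\pi_2(M)$, the \emph{augmented action}
  $$
  \tA_K(x)=\CA_K(\bx)-\frac{\lambda}{2}\hmu(\bx)
  $$
  of an orbit $x$ of a Hamiltonian $K$ does not depend on the
  capping. We claim that every $K$ has a one-periodic orbit $x$ with
  \begin{equation}
  \label{eq:aug}
  \tA_K(x)+\lambda n\leq\s(K)\leq\tA_K(x).
  \end{equation}
  For a non-degenerate $K$, take the orbit from (S5). It has
  $0\leq\hmu(\bx)\leq 2n$ by \eqref{eq:index}, and \eqref{eq:aug}
  follows because $\lambda\leq 0$. For a general $K$, pass to the limit
  using (S1) and (C).

  Apply \eqref{eq:aug} to $K=H^{\nat k}$. Since $H$ is perfect, the
  resulting orbit is the $k$th iterate of a one-periodic orbit $x_k$ of
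  $H$. By \eqref{eq:hom},
  $$
  \tA_H(x_k)+\frac{\lambda n}{k}\leq\hc_k\leq\tA_H(x_k).
  $$
  Some orbit $x$ occurs as $x_k$ for infinitely many $k$. Letting
  $k\to\infty$ through these values, we find that
  $\hc_\infty=\tA_H(x)$. For each of these values of $k$, the second
  inequality then reads $\hc_k\leq\hc_\infty$.
\end{proof}

It remains to treat the CY case. Here the indices do not depend on the
capping, and a capping of a given orbit is determined by its action. We
need a criterion for the triangle inequality to be an equality.

\begin{Lemma}
\label{lemma:square}
Let $M$ be CY and let $K$ be one-periodic, with $K$ and $K^{\nat 2}$
non-degenerate. Assume that
\begin{itemize}
\item[(a)] no two-periodic orbit of $K$ has index $n+1$;
\item[(b)] $\mu(x^2)\leq n$ for every one-periodic orbit $x$ of $K$
  with $\mu(x)=n$.
\end{itemize}
Then $\s\big(K^{\nat 2}\big)\geq 2\s(K)$.
\end{Lemma}

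\begin{proof}
  Let $\sigma\in\CF_n(K)$ be a cycle representing $[M]$, and let
  $\alpha\bx$ be a non-zero term of $\sigma$ with the largest action
  $a=\CA_K(\sigma)\geq\s(K)$. By (a), there are no non-zero boundaries
  in $\CF_n\big(K^{\nat 2}\big)$. Thus $\sigma*\sigma$ is the only
  cycle there that represents $[M]$, and
  $\s\big(K^{\nat 2}\big)=\CA_{K^{\nat 2}}(\sigma*\sigma)$. Since
  $\bx^2$ has action $2a$, it is enough to show that $\bx^2$ occurs in
  $\sigma*\sigma$.

  \smallskip
  \emph{Step 1: The zero-energy curve is regular.}  The map
  $u_0(s,t)=x(t)$ solves \eqref{eq:pants} and connects $(\bx,\bx)$ to
  $\bx^2$. It is the only solution of zero energy with output $x^2$,
  because such a solution has $\p_su\equiv 0$ and is therefore
  determined by its limit at the positive end.

  Let $D$ be the linearization of \eqref{eq:pants} at $u_0$. Choose a
  symplectic trivialization of $x^*TM$ and pull it back to
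  $\Sigma$. The linearized flow along $x$ is then generated by a
  one-periodic quadratic Hamiltonian $Q$ on $\R^{2n}$. Since
  $du_0-X_K\otimes dt=0$, no derivatives of $J$ appear in $D$, and
  $$
  D\xi=\big(d\xi-X_Q(\xi)\otimes dt\big)^{0,1}.
  $$
  Thus an element $\xi\in\ker D$ is a solution of \eqref{eq:pants} for
  $Q$ in $\R^{2n}$. It decays exponentially at all three ends, because
  $x$ and $x^2$ are non-degenerate. The origin has zero action for $Q$,
  so the identity \eqref{eq:energy} for $Q$ gives $\p_s\xi\equiv 0$,
  and hence $\xi=0$. This shows that $D$ is injective. By
  \eqref{eq:fredholm} and (b), its index is $n-\mu(x^2)\geq 0$.
  Therefore $D$ is invertible and $\mu(x^2)=n$.

  By the implicit function theorem, $u_0$ has a neighborhood
  $\mathcal U$, in the space of $W^{1,p}$-maps with the same
  asymptotics, in which every sufficiently small perturbation of
  \eqref{eq:pants} has exactly one solution. This solution is regular
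  and connects $(\bx,\bx)$ to $\bx^2$.

  \smallskip
  \emph{Step 2: No other curve contributes.}  Let $u$ be a solution of
  the perturbed equation that connects two terms $\by$ and $\by'$ of
  $\sigma$ to $\bx^2$. By \eqref{eq:energy2},
  $$
  0\leq E(u)\leq\CA_K(\by)+\CA_K(\by')-2a+\eps.
  $$
  No term of $\sigma$ has action above $a$, and only finitely many have
  action above $a-1$. So, for a small $\eps$, we must have
  $\CA_K(\by)=\CA_K(\by')=a$ and $E(u)\leq\eps$.

  Consider a sequence of such solutions for perturbations tending to
  zero. Their energies tend to zero, whereas the energies of
  non-constant holomorphic spheres and of non-stationary Floer
  cylinders for $K$ and $K^{\nat 2}$ are bounded away from zero. By
  Gromov--Floer compactness, a subsequence converges, without bubbling
  or breaking, to a zero-energy solution of \eqref{eq:pants} with
  output $x^2$, that is, to $u_0$. Consequently, once the perturbation
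  is small enough, every such $u$ lies in $\mathcal U$. In particular
  $y=y'=x$, and $\by=\by'=\bx$ since the actions agree.

  Hence exactly one curve contributes to the coefficient of $\bx^2$ in
  $\sigma*\sigma$, and this coefficient is $\pm\alpha^2\neq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CY}]
  Choose $m\in\N$ so that $m|\hmu(x)|>2n+1$ for each of the finitely
  many one-periodic orbits $x$ of $H$ with $\hmu(x)\neq 0$. Fix
  $k\geq m$. Since $H$ is perfect, \eqref{eq:hom} shows that the mean
  index of every $k$- or $2k$-periodic orbit of $H$ is either zero or
  greater than $2n+1$ in absolute value.

  Let $K$ be a one-periodic, $C^\infty$-small perturbation of
  $H^{\nat k}$ with $K$ and $K^{\nat 2}$ non-degenerate. By (C), every
  one- or two-periodic orbit $z$ of $K$ satisfies
  \begin{equation}
  \label{eq:gap}
  |\hmu(z)|<1/2\quad\textrm{or}\quad|\hmu(z)|>2n+1.
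  \end{equation}
  We verify the hypotheses of Lemma \ref{lemma:square} using
  \eqref{eq:index}. An orbit of index $n+1$ would have
  $1\leq\hmu\leq 2n+1$, which \eqref{eq:gap} excludes. This proves
  (a). If $\mu(x)=n$, then $0\leq\hmu(x)\leq 2n$, and so $\hmu(x)<1/2$
  by \eqref{eq:gap}. Hence $\mu(x^2)\leq 2\hmu(x)+n<n+1$, which proves
  (b).

  Thus $\s\big(K^{\nat 2}\big)\geq 2\s(K)$. Letting $K\to H^{\nat k}$,
  we obtain $\hc_{2k}\geq\hc_k$ for all $k\geq m$. The sequence
  $\hc_m,\hc_{2m},\hc_{4m},\ldots$ is therefore non-decreasing, and it
  converges to $\hc_\infty$. Hence $\hc_m\leq\hc_\infty$.
\end{proof}

\begin{Remark}
  The proof of Proposition \ref{prop:neg} needs the equality
  $F\big(H^{\nat k}\big)=F(H)$ only for infinitely many $k$, and it
  gives $\hc_k\leq\hc_\infty$ for one of these $k$. By Theorem
  \ref{thm:strict0}, it follows that if $\omega=\lambda c_1$ on
  $\pi_2(M)$ with $\lambda\leq 0$ and $F(H)$ is finite, then
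  $F\big(H^{\nat k}\big)\neq F(H)$ for every sufficiently large $k$.
\end{Remark}

\end{document}
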